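# A short proof of the Tahzibi–Yang entropy criterion and of the rigidity of high entropy measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tahzibi and Yang studied partially hyperbolic diffeomorphisms with compact center leaves and an Anosov quotient. They proved that the unstable entropy of an invariant measure is at most the entropy of its projection, with equality exactly when the measure is invariant under unstable holonomy. We derive this from one identity between the entropies of a finite generator, without Markov partitions or center-unstable conditional measures. The same generator gives short proofs of their invariance principle and their rigidity theorems, in which the chain rule for entropy replaces the Ledrappier–Young entropy formula.

## 1. Introduction

### 1.1 Setting

Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed manifold $M$, with splitting $E^s\oplus E^c\oplus E^u$. We assume the hypotheses of [TY]:

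- **(H1)** $f$ is dynamically coherent, with compact center leaves.
- **(H2)** $f$ has global stable and unstable holonomies.
- **(H3)** The induced map $g$ on $N=M/\mathcal F^c$ is a transitive topological Anosov homeomorphism.

Let $\pi:M\to N$ be the projection. Put
$$W^u_r(a)=\{b: d(g^{-n}a,g^{-n}b)\le r\text{ for all }n\ge0\},$$
and define $W^s_r(a)$ using forward iterates. Spelled out (see [TY, §4 and §4.1]), the hypotheses give constants $0<\delta_0<\varepsilon$, $L>0$ and $0<\theta<1$ for which the following properties and their stable analogues hold.

**(a)** Two $g$-orbits that stay within $3\varepsilon$ at all times coincide. If $b\in W^u_\varepsilon(a)$, then $d(g^{-n}a,g^{-n}b)\le L\theta^n$ for $n\ge0$. If $d(a,b)\le\delta_0$, then $W^u_\varepsilon(a)\cap W^s_\varepsilon(b)$ is a single point $[a,b]$, which depends continuously on $(a,b)$. As usual, the metric on $N$ is chosen so that the contraction is exponential [Re].

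**(b)** The map $\pi$ sends each leaf $\mathcal F^u(x)$ bijectively onto the unstable leaf $W^u(\pi x)$. Write $T^u_b(x)$ for the point of $\mathcal F^u(x)$ over $b$; this is the holonomy. For $b\in W^u_\varepsilon(\pi x)$, this point depends continuously on $(x,b)$ and lies at bounded leaf distance from $x$.

Since $\pi$ is uniformly continuous and $f^{-1}$ contracts unstable leaves, we also have:

**(c)** For each $r>0$, all sufficiently short unstable arcs from $x$ project into $W^u_r(\pi x)$, uniformly in $x$. The same holds for stable arcs.

Throughout, $\mu$ is an $f$-invariant probability, not necessarily ergodic, and $\nu=\pi_*\mu$.

A measurable partition $\xi$ of $M$ is *adapted* if its atoms are uniformly bounded pieces of unstable leaves, $\xi(x)$ contains a leaf neighborhood of $x$ for almost every $x$, and $f^{-1}\xi$ refines $\xi$. The *unstable entropy* is
$$h^u_\mu=h_\mu(f,\mathcal F^u)=H_\mu(f^{-1}\xi\mid\xi).$$
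This standard definition does not depend on the adapted partition [LY, HHW].

A measurable partition $\eta$ of $N$ is *subordinate* if for $\nu$-almost every $a$ there is $r>0$ with $W^u_r(a)\subset\eta(a)\subset W^u(a)$. Its *lift* is
$$\xi(x)=\mathcal F^u(x)\cap\pi^{-1}\eta(\pi x).$$
Let $\nu^u_a$ and $\mu^u_x$ be the conditional measures on $\eta$ and $\xi$. We write $\mu\in\mathrm{Gibb}^u_\nu(f)$ if
$$\pi_*\mu^u_x=\nu^u_{\pi x}\quad\text{for $\mu$-almost every }x.$$
In [TY], $\eta$ consists of the unstable plaques of a Markov partition. Section 3 shows that the choice of $\eta$ does not matter.

Finally, let $\mu^c_a$ be the conditional measures of $\mu$ on the fibers of $\pi$. We call $\mu$ *$u$-invariant* if there is a set $E$ of full $\nu$-measure such that
$$(T^u_b)_*\mu^c_a=\mu^c_b \tag{1}$$
whenever $a,b\in E$ lie on the same unstable leaf. We define *$s$-invariance* in the same way.

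### 1.2 The theorems

The main theorem is [TY, Theorem A]. We include in it the holonomy form (iii), which is [TY, Proposition 5.4].

**Theorem 1 (entropy criterion).** *For every invariant probability $\mu$ we have $h^u_\mu\le h_\nu(g)$. The following are equivalent:*

- *(i) $h^u_\mu=h_\nu(g)$;*
- *(ii) $\mu\in\mathrm{Gibb}^u_\nu(f)$;*
- *(iii) $\mu$ is $u$-invariant.*

Let $\lambda^c(x)=\lim\frac1n\log\|Df^n|E^c_x\|$ be the largest center exponent.

**Theorem 2 (invariance principle).** *If $\lambda^c\le0$ $\mu$-almost everywhere, then $h^u_\mu=h_\nu(g)$. Hence $\mu$ is $u$-invariant.*

**Theorem 3 (rigidity).** *Suppose in addition that $\dim E^c=1$, that $f$ is accessible, and that some ergodic measure has nonzero center exponent.*

1. *Let $\mu_n$ be ergodic, with $\lambda^c(\mu_n)\le0$, $h_{\mu_n}(f)\to h_{\rm top}(f)$ and $\mu_n\to\mu$. Then almost every ergodic component of $\mu$ has maximal entropy and negative center exponent.*
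2. *There are $\varepsilon_0,\lambda_0>0$ such that every ergodic $\mu$ with $h_\mu(f)>h_{\rm top}(f)-\varepsilon_0$ satisfies $|\lambda^c(\mu)|>\lambda_0$.*

Theorems B and C of [TY] concern accessible $C^2$ maps with one-dimensional center that are not of rotation type. They are formulated using the dichotomy of [HHTU], quoted as [TY, Theorem 2.4]: such a map has a finite, nonempty set of ergodic measures of maximal entropy, all with nonzero center exponent. Thus part 1 gives their Theorem C and part 2 gives their Theorem B. We use the dichotomy only for this translation.

### 1.3 Earlier proofs and what is new

The invariance principle goes back to Ledrappier [L1] and Avila–Viana [AV]. The proof of Theorem 1 in [TY] is also presented in [Ta]. The shortest versions I know are the sketches by Ledrappier [L2, §2.4] and Marin–Poletti [MP, §4].

These proofs start from a special partition. In [TY] and [L2] it is a Markov partition whose boundary is taken to be null. In [MP] it is a Ledrappier–Strelcyn partition, together with the theorem that such partitions compute $h_\nu(g)$. The proofs then disintegrate $\mu$ on center-unstable plaques, disintegrate again on unstable plaques, and apply Jensen's inequality across each center-unstable plaque.

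For Theorems 2 and 3, [TY] invokes the Ledrappier–Young entropy formula [LY]. Crovisier and Poletti [CP] proved a $C^1$ criterion that allows noncompact center leaves. Gan–Tong–Yang [GTY] and Tong [To] proved $C^1$ Ledrappier–Young formulas and deduced the $C^1$ invariance principle.

What is new here is the proofs, rather than the statements.

- **Theorem 1.** The inequality and both directions of its equality case are read off from one identity, (4) below. Its inputs are the Kolmogorov–Sinai theorem and the chain rule. No Markov partition, entropy theorem for subordinate partitions, center-unstable conditional measure or transverse quotient measure is needed. The holonomy form follows from the symmetry of conditional independence, which replaces [TY, §5].
- **Theorems 2 and 3.** The Ledrappier–Young formula is replaced by one chain-rule inequality, (6), and a length estimate for center arcs. We use only continuity of the holonomies. There are no Lyapunov charts, fake foliations, density theorems or transverse dimensions.

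Several ingredients are borrowed. Convexity remains the source of the inequality, here in the form used in [LY] to characterize SRB measures. The choice of radii in Lemma 4 comes from [LS], and finite partitions are used to study unstable entropy in [HHW, Y]. Comparing an exponentially fine partition with a fixed coarse one along the orbit is also the mechanism of [To], where it is carried out pointwise and in greater generality. Section 5 follows the outline of [TY], using the semicontinuity argument of [Y] and the Hopf argument of [BGV, AV], both of which we prove here.

## 2. Proof of the entropy criterion

### The partition

Let $\mathcal P$ be a finite Borel partition of $N$ into sets of diameter at most $\delta_0$. Write
$$\mathcal P_k=g^{-k}\mathcal P,\qquad \mathcal P_i^j=\bigvee_{k=i}^j\mathcal P_k,\qquad \eta=\mathcal P_{-\infty}^0 .$$
Then $\eta(a)\subset W^u_\varepsilon(a)$. By expansivity, the diameter of $\mathcal P_{-n}^n$ tends to zero, so $\mathcal P$ is a generator. We regard partitions of $N$ as partitions of $M$ through $\pi$.

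**Lemma 4.** *One can choose $\mathcal P$ with $\nu$-null boundary so that $\eta$ is subordinate.*

*Proof.* For $c\in N$, the function
$$t\longmapsto\sum_{n\ge0}\nu\{a:|d(a,c)-t|\le L\theta^n\}$$
has Lebesgue integral at most $\sum 2L\theta^n<\infty$. Choose $t\in(0,\delta_0/2)$ at which it is finite. In particular, the sphere of center $c$ and radius $t$ is null. Cover $N$ by finitely many such balls $B(c,t)$, and let $\mathcal P$ be the partition they generate.

By invariance and Borel–Cantelli, for almost every $a$ the numbers $|d(g^{-n}a,c)-t|$ are all positive, and exceed $L\theta^n$ with finitely many exceptions. Take $r<\varepsilon$ smaller than the exceptional numbers. Then (a) gives $W^u_r(a)\subset\eta(a)$. ∎

Fix such a $\mathcal P$ and let $\xi$ be the lift of $\eta$. Since $\mathcal F^u$ is invariant,
$$g^{-n}\eta=\eta\vee\mathcal P_1^n,\qquad f^{-n}\xi=\xi\vee\mathcal P_1^n. \tag{2}$$

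To see that $\xi$ is measurable, fix a point $c_A$ in each $A\in\mathcal P$ and put
$$z(a)=[a,c_A]\quad(a\in A),\qquad \tau(x)=T^u_{z(\pi x)}(x).$$
If $b\in\eta(a)$, the orbits of $z(a)$ and $z(b)$ stay within $3\varepsilon$, so $z(a)=z(b)$. Thus, over each atom of $\eta$, the map $\tau$ is the holonomy onto a single fiber, and
$$\xi=\eta\vee\tau^{-1}(\text{points}). \tag{3}$$
Hence $\xi$ is measurable. It is adapted by (b), (c) and (2).

### The identity

Put $p_x=\pi_*\mu^u_x$ and $q_x=\nu^u_{\pi x}$. Both are probabilities on $\eta(\pi x)$, and both depend only on $\xi(x)$.

By (2) and the chain rule,
$$n\,h^u_\mu=H_\mu(\mathcal P_1^n\mid\xi)=-\int\sum_{A\in\mathcal P_1^n}p_x(A)\log p_x(A)\,d\mu(x).$$
Since $\mathcal P$ is a generator, the Kolmogorov–Sinai theorem gives $h_\nu(g)=H_\nu(\mathcal P_1\mid\eta)$. Hence
$$n\,h_\nu(g)=H_\nu(\mathcal P_1^n\mid\eta)=-\int\sum_{A\in\mathcal P_1^n}\mathbf 1_A(\pi x)\log q_x(A)\,d\mu(x).$$
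The function $-\log q_x(A)$ is nonnegative and $\xi$-measurable. We may therefore replace $\mathbf 1_A(\pi x)$ by its conditional expectation given $\xi$, which is $p_x(A)$. Both entropies are finite, and subtraction gives
$$\boxed{\;n\,\bigl(h_\nu(g)-h^u_\mu\bigr)=\int\sum_{A\in\mathcal P_1^n}p_x(A)\log\frac{p_x(A)}{q_x(A)}\,d\mu(x)\qquad(n\ge1).\;} \tag{4}$$

For probability vectors $p$ and $q$, the inequality $\log t\le t-1$ gives $\sum p_i\log(p_i/q_i)\ge0$, with equality exactly when $p=q$. So (4) shows that $h^u_\mu\le h_\nu(g)$. It also shows that equality holds if and only if, for almost every $x$, the measures $p_x$ and $q_x$ agree on every $\mathcal P_1^n$.

On $\eta(\pi x)$, the partitions $\mathcal P_1^n$ increase and their diameters tend to zero. Agreement on all of them therefore means $p_x=q_x$. This proves the inequality and (i)⇔(ii). ∎

The derivation of (4) uses nothing about $\mathcal P$ except that it is finite and has small diameter. In particular, it applies verbatim to the Markov partition of [TY], for which $\eta$ is the partition into unstable plaques modulo null sets.

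## 3. The holonomy form

We prove (ii)⇔(iii) for an arbitrary subordinate partition $\eta$. Since (iii) does not mention $\eta$, this also shows that (ii) is independent of $\eta$. For a general $\eta$, let $z$ be a measurable selection of one point in each atom, and define $\tau$ as before. Then (3) still holds.

Regard $\pi$ and $\tau$ as random variables on $(M,\mu)$. By (3), condition (ii) says that the law of $\pi$ given $(\eta,\tau)$ equals its law given $\eta$. That is, $\pi$ and $\tau$ are conditionally independent given $\eta$.

Conditional independence is symmetric, and $\pi$ determines the atom of $\eta$. So (ii) holds exactly when $\tau_*\mu^c_a$, the law of $\tau$ given $\pi=a$, depends only on $\eta(a)$ outside a null set. Over one atom, $\tau$ is the holonomy onto a single fiber. Hence (ii) is equivalent to (1) for all pairs $a,b$ in a full-measure set $E$ that lie in the same atom of $\eta$. In particular, (iii) implies (ii).

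Conversely, assume (1) for these pairs. Shrink $E$ so that it is invariant and $f_*\mu^c_a=\mu^c_{ga}$ on $E$. By Poincaré recurrence, we may also assume that each $a\in E$ has an $r>0$ with
$$W^u_r(g^{-n}a)\subset\eta(g^{-n}a)\quad\text{for infinitely many }n\ge 0.$$
If $b\in E\cap W^u(a)$, then $g^{-n}b\in W^u_r(g^{-n}a)$ for all large $n$. So (1) holds for some pair $g^{-n}a,\ g^{-n}b$. Applying $f^n$ gives (1) for $a,b$. This completes the proof of Theorem 1. ∎

## 4. Proof of the invariance principle

The idea is that, when the center does not expand, a small amount of information about $x$, together with its base itinerary, locates the unstable plaques of its first $n$ iterates. We need two elementary geometric facts. Write $|\gamma|$ for the length of an arc $\gamma$.

**Lemma 5.** *There is $K>0$ such that, if $x,y$ are close enough and $\pi y\in W^u_\varepsilon(\pi x)$, then $x$ is joined to $T^u_{\pi x}(y)$ by a center arc of length at most $Kd(x,y)$.*

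*Proof.* By dynamical coherence and uniform transversality, there are a center arc from $x$ to some $x_1$, a stable arc from $x_1$ to some $x_2$, and an unstable arc from $x_2$ to $y$, each of length at most $Kd(x,y)$.

By (c), $\pi x_2$ lies in $W^s_\varepsilon(\pi x)\cap W^u_\varepsilon(\pi y)$. So does $\pi x$, and expansivity gives $\pi x_2=\pi x=\pi x_1$. Since $\pi$ is injective on stable leaves, $x_1=x_2=T^u_{\pi x}(y)$. ∎

**Lemma 6.** *Suppose $\lambda^c\le0$ almost everywhere, and let $\sigma,\delta>0$. For all large $n$ there is a set $G_n$ with $\mu(G_n)>1-\sigma$ and the following property. If a center arc $\gamma$ starts in $G_n$ and $|\gamma|\le Ke^{-3\sigma n}$, then $|f^k\gamma|<\delta$ for $0\le k<n$.*

*Proof.* By bounded convergence, there is $m$ such that the continuous function $\psi=\log^+\|Df^m|E^c\|$ satisfies $\int\psi\,d\mu<\sigma^2m$. By Markov's inequality, the set
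$$G_n=\Big\{x:\sum_{0\le j<\lfloor n/m\rfloor}\psi(f^{jm}x)\le\sigma n\Big\}$$
has measure greater than $1-\sigma$.

For large $n$, the values of $\psi$ at points within distance $Ke^{-\sigma n}$ differ by at most $\sigma m$. If $\gamma$ starts at $x\in G_n$, induction on $i\le n/m$ then gives
$$|f^{im}\gamma|\le|\gamma|\exp\sum_{j<i}\bigl(\psi(f^{jm}x)+\sigma m\bigr)\le Ke^{-\sigma n}.$$
The intermediate iterates cost a factor independent of $n$. ∎

**Proof of Theorem 2.** Use $\mathcal P,\eta,\xi,\tau$ from Section 2, and put $\eta_k=g^{-k}\eta$. Choose increasing finite partitions $\mathcal R_j$ of $M$ with $\tau_*\mu$-null boundaries and diameters tending to zero. By (3), the finite partitions
$$\mathcal C_j=\mathcal P_{-j}^0\vee\tau^{-1}\mathcal R_j$$
increase to $\xi$. Martingale convergence gives, for any invariant $\mu$,
$$H_\mu(\mathcal P_1\mid\mathcal C_j)\searrow H_\mu(\mathcal P_1\mid\xi)=h^u_\mu. \tag{5}$$
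Fix $j$, and write $\mathcal R=\mathcal R_j$ and $\mathcal S=\tau^{-1}\mathcal R$. By (5) and Theorem 1, it suffices to prove that $h_\nu(g)\le H_\mu(\mathcal P_1\mid\eta\vee\mathcal S)$.

For any finite partition $\mathcal Q$ of $M$, the chain rule and invariance give
$$\begin{aligned}
n\,h_\nu(g)=H_\mu(\mathcal P_1^n\mid\eta)
&\le H_\mu(\mathcal Q)+\sum_{k=0}^{n-1}H_\mu(\mathcal P_{k+1}\mid\eta_k\vee\mathcal Q)\\
&\le H_\mu(\mathcal Q)+nH_\mu(\mathcal P_1\mid\eta\vee\mathcal S)+\sum_{k=0}^{n-1}H_\mu(f^{-k}\mathcal S\mid\eta_k\vee\mathcal Q).
\end{aligned} \tag{6}$$
Fix $\sigma>0$. Take $\mathcal Q$ of diameter at most $e^{-3\sigma n}$, with
$$\log\#\mathcal Q\le3\sigma n\dim M+O(1).$$
We show that the last sum in (6) is small.

Since $\partial\mathcal R$ is $\tau_*\mu$-null, there is $\rho>0$ such that
$$G=\{x:B(\tau x,\rho)\subset\mathcal R(\tau x)\}$$
has measure greater than $1-\sigma$. By (a) and (b), $\tau$ is uniformly continuous on $\pi^{-1}A$ for each $A\in\mathcal P$. Choose $\delta>0$ so that points of one fiber at distance less than $\delta$ have $\tau$-images at distance less than $\rho$. Let $n$ be large, and take $G_n$ from Lemma 6.

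Let $0\le k<n$ and $x\in G_n\cap f^{-k}G$. Take any $y\in(\eta_k\vee\mathcal Q)(x)$ and put $y'=T^u_{\pi x}(y)$. Then:

- By Lemmas 5 and 6, $f^kx$ and $f^ky'$ lie in one fiber, at distance less than $\delta$.
- The points $f^ky'$ and $f^ky$ lie on one unstable leaf and over one atom of $\eta$, so $\tau f^ky'=\tau f^ky$.

Thus $d(\tau f^kx,\tau f^ky)<\rho$. Since $f^kx\in G$, we get $f^ky\in\mathcal S(f^kx)$.

So, for $x$ outside a set of measure at most $2\sigma$, the whole atom $(\eta_k\vee\mathcal Q)(x)$ lies in one atom of $f^{-k}\mathcal S$. Therefore
$$H_\mu(f^{-k}\mathcal S\mid\eta_k\vee\mathcal Q)\le2\sigma\log\#\mathcal S.$$
Divide (6) by $n$ and let $n\to\infty$:
$$h_\nu(g)\le H_\mu(\mathcal P_1\mid\eta\vee\mathcal S)+\sigma\,(3\dim M+2\log\#\mathcal S).$$
Letting $\sigma\to0$ finishes the proof. ∎

## 5. Proof of rigidity

Assume the hypotheses of Theorem 3, and put $\varphi=\log\|Df|E^c\|$. We use two classical facts, which [TY] also uses.

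First, $g$ has a unique measure of maximal entropy $\nu_{\max}$. It is ergodic, has full support, and is locally a product in the coordinates given by $[\cdot,\cdot]$; see [Ru, Chapter 7] and [RS].

Second, the Ledrappier–Walters formula [LW] gives
$$h_\nu(g)\le h_\mu(f)\le h_\nu(g)+\int h_{\rm top}(f,\pi^{-1}a)\,d\nu(a).$$
The fibers are circles. Their lengths are bounded, as one sees by covering $M$ with finitely many small balls and applying Lemma 5 with $\pi x=\pi y$. Each fiber therefore has $(n,r)$-spanning sets of size $O(n/r)$, and the integral vanishes. Hence
$$h_\mu(f)=h_\nu(g)\ \text{ for every invariant }\mu,\qquad h_{\rm top}(f)=h_{\rm top}(g). \tag{7}$$

**Lemma 7.** *No invariant probability $\omega$ with $\pi_*\omega=\nu_{\max}$ is both $u$-invariant and $s$-invariant.*

*Proof.* Suppose both invariances hold on a full-measure set $E\subset N$. Let $U$ be a small open product neighborhood. By Fubini's theorem, there is $a\in E\cap U$ such that $[a,b]$ and $[b,a]$ belong to $E$ for almost every $b\in U$. Hence, for almost every $b\in U$,
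$$\omega^c_b=(T^s_b\circ T^u_{[a,b]})_*\omega^c_a=(T^u_b\circ T^s_{[b,a]})_*\omega^c_a .$$
The last two expressions are continuous in $b$. Since $\nu_{\max}$ has full support, they agree on all of $U$, and they patch together to a continuous version $(\omega_b)_{b\in N}$ of the disintegration.

The first expression shows that this version is invariant under local stable holonomies, and the second does the same for unstable ones. By continuity, $f_*\omega_b=\omega_{gb}$ for all $b$. Iterating gives invariance under all holonomies.

By accessibility, the function $x\mapsto\omega_{\pi x}(\{x\})$ is constant, hence zero. Likewise, the nonempty set $\{x:x\in\operatorname{supp}\omega_{\pi x}\}$ is all of $M$. So each $\omega_b$ is nonatomic and has full support in its fiber.

Some ergodic measure has nonzero center exponent. Replacing $f$ by $f^{-1}$ if necessary, we find $x$ and $\chi>0$ with $\frac1n\sum_{j<n}\varphi(f^jx)\to-2\chi$. For a sufficiently short center arc $I$ at $x$, uniform continuity of $\varphi$ and induction give
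$$|f^nI|\le|I|\exp\sum_{j<n}\bigl(\varphi(f^jx)+\chi\bigr)\longrightarrow0 .$$
But $\omega_{g^n\pi x}(f^nI)=\omega_{\pi x}(I)>0$ for all $n$. By continuity of the family, any accumulation point $w$ of $(f^nx)$ is an atom of $\omega_{\pi w}$. This is a contradiction. ∎

**Proof of Theorem 3, part 1.** Put $\nu_n=\pi_*\mu_n$. Apply Lemma 4 to $\frac12\nu+\sum_{n\ge1}2^{-n-1}\nu_n$, so that one partition $\mathcal P$ serves for $\nu$ and all the $\nu_n$.

Take the partitions $\mathcal C_j$ of (5) for $\mu$. The map $\tau$ is continuous outside $\pi^{-1}\partial\mathcal P$, so the finite partitions $\mathcal C_j$ and $\mathcal P_1$ have $\mu$-null boundaries. By (7) and Theorem 2,
$$h_{\mu_n}(f)=h^u_{\mu_n}\le H_{\mu_n}(\mathcal P_1\mid\mathcal C_j)\xrightarrow[n\to\infty]{}H_\mu(\mathcal P_1\mid\mathcal C_j).$$
Let $j\to\infty$. By (5), Theorem 1 and (7),
$$h_{\rm top}(f)\le h^u_\mu\le h_\nu(g)=h_\mu(f)\le h_{\rm top}(f).$$
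Thus $\mu$ has maximal entropy, $\nu=\nu_{\max}$, and $\mu\in\mathrm{Gibb}^u_\nu(f)$.

Consider the invariant Borel set
$$\Lambda=\Big\{x:\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\varphi(f^{-j}x)\ge0\Big\}.$$
It is a union of unstable leaves, because $\varphi$ is continuous. By Birkhoff's theorem, it coincides almost everywhere with $\{\lambda^c\ge0\}$.

Suppose $\mu(\Lambda)>0$, and let $\omega=\mu(\,\cdot\mid\Lambda)$. Its projection is invariant and absolutely continuous with respect to the ergodic measure $\nu$, so it equals $\nu$. Since $\Lambda$ is a union of atoms of $\xi$, we have $\omega^u_x=\mu^u_x$ for $\omega$-almost every $x$. So $\omega$ is $u$-invariant by Theorem 1. It is $s$-invariant by Theorem 2 applied to $f^{-1}$. This contradicts Lemma 7.

Hence $\lambda^c<0$ $\mu$-almost everywhere. Finally, $h_\mu(f)=h_{\rm top}(f)$ is the average of the entropies of the ergodic components of $\mu$, so almost every component has maximal entropy. ∎

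**Proof of part 2.** If the statement fails, there are ergodic $\mu_n$ with $h_{\mu_n}(f)\to h_{\rm top}(f)$ and $\lambda^c(\mu_n)\to0$. After passing to a subsequence, and replacing $f$ by $f^{-1}$ if necessary, we have $\lambda^c(\mu_n)\le0$ and $\mu_n\to\mu$. Then $\int\varphi\,d\mu=\lim\lambda^c(\mu_n)=0$, whereas part 1 gives $\int\varphi\,d\mu<0$. ∎

## References

[AV] A. Avila, M. Viana, *Extremal Lyapunov exponents: an invariance principle and applications*, Invent. Math. 181 (2010).

[BGV] C. Bonatti, X. Gómez-Mont, M. Viana, *Généricité d'exposants de Lyapunov non-nuls pour des produits déterministes de matrices*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003).

[CP] S. Crovisier, M. Poletti, *Invariance principle and non-compact center foliations*, arXiv:2210.14989.

[GTY] S. Gan, Y. Tong, J. Yang, *Ledrappier–Young entropy formula for $C^1$ diffeomorphisms with dominated splitting. Part 1: Unstable entropy formula and invariance principle*, arXiv:2509.16981.

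[HHTU] F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, *Maximizing measures for partially hyperbolic systems with compact center leaves*, Ergodic Theory Dynam. Systems 32 (2012).

[HHW] H. Hu, Y. Hua, W. Wu, *Unstable entropies and variational principle for partially hyperbolic diffeomorphisms*, Adv. Math. 321 (2017).

[L1] F. Ledrappier, *Positivity of the exponent for stationary sequences of matrices*, in Lyapunov Exponents, Lecture Notes in Math. 1186 (1986).

[L2] F. Ledrappier, *Invariance Principle and dynamics*, arXiv:2602.21131.

[LS] F. Ledrappier, J.-M. Strelcyn, *A proof of the estimation from below in Pesin's entropy formula*, Ergodic Theory Dynam. Systems 2 (1982).

[LW] F. Ledrappier, P. Walters, *A relativised variational principle for continuous transformations*, J. London Math. Soc. 16 (1977).

[LY] F. Ledrappier, L.-S. Young, *The metric entropy of diffeomorphisms I, II*, Ann. of Math. 122 (1985).

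[MP] K. Marin, M. Poletti, *Invariance principle in dynamical systems*, arXiv:2512.13862.

[Re] W. Reddy, *Expansive canonical coordinates are hyperbolic*, Topology Appl. 15 (1983).

[RS] D. Ruelle, D. Sullivan, *Currents, flows and diffeomorphisms*, Topology 14 (1975).

[Ru] D. Ruelle, *Thermodynamic Formalism*, 2nd ed., Cambridge University Press, 2004.

[Ta] A. Tahzibi, *Unstable entropy in smooth ergodic theory*, arXiv:2004.03317.

[To] Y. Tong, *Ledrappier–Young entropy formula for $C^1$ diffeomorphisms with dominated splitting. Part 3: full formula with arbitrary multiplicities*, arXiv:2610.31086.

[TY] A. Tahzibi, J. Yang, *Invariance principle and rigidity of high entropy measures*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1606.09429.

[Y] J. Yang, *Entropy along expanding foliations*, Adv. Math. 389 (2021).
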